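\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newcommand*{\QEDA}{\null\nobreak\hfill\ensuremath{\square}}
\newcommand{\pf}[1]{\medskip\noindent\emph{Proof of #1.}}
\newcommand{\Part}[1]{\medskip\noindent\underline{Part #1.}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\IPp}{\mathrm{IP}_{\parallel}}
\newcommand{\LPp}{\mathrm{LP}_{\parallel}}
\newcommand{\eu}{\mathrm{e}}

\title{Exact Conditions for Equilibrium in Carpooling Markets with Tolls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the carpooling market of Ostrovsky and Schwarz is guaranteed to have a competitive equilibrium, and how far from equilibrium it can be otherwise. Amin, Jaillet and Wu proved existence for series-parallel networks and homogeneous carpool disutility. We show that on a network of capacity $C\ge2$, every population of riders has an equilibrium if and only if only one disutility function is allowed and the network is \emph{nested}: minimum-time flows of all integer values can be built by adding one route at a time. When one of these conditions is dropped, we find the exact worst-case integrality gap, which determines the subsidy needed to stabilize the market. It is $\eu/(\eu-1)$ for heterogeneous disutilities, and an explicit function $\rho(C)=\log_2C+O(1)$ for arbitrary networks. When both are dropped, it remains $\log_2C+O(1)$ for each fixed car size. Finally, we extend the strategyproof equilibrium to all nested networks, and show that deciding whether a given market has an equilibrium is NP-hard.
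\end{abstract}

\section{Introduction}

Tolls and carpooling reinforce each other. A toll gives riders a reason to share a car, and sharing makes the toll affordable. Ostrovsky and Schwarz \cite{OS} modeled this interaction as a competitive market in which an authority prices road segments and riders form groups that split the charges. They showed that equilibria are socially optimal. Because riders and cars are indivisible, however, an equilibrium need not exist.

Amin, Jaillet and Wu \cite{AJW} studied this market with one origin and one destination. Their main theorem states that an equilibrium exists if the network is series-parallel and all riders have the same carpool disutility. In subsequent work with Pulyassary \cite{AJPW}, they allow more general trip values under the same two hypotheses, and give an example of non-existence when either one is removed. These results do not say which other networks guarantee an equilibrium, whether any heterogeneity can be tolerated, or how serious a failure of existence can be.

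We make three contributions: (1) we give a necessary and sufficient condition for guaranteed existence; (2) we compute the worst-case distance from equilibrium when either half of the condition fails; and (3) we extend the strategyproof equilibrium of \cite{AJW} to every network that satisfies the condition, and show that existence in an individual market is NP-hard to decide.

Our approach is to compare the network with a parallel network whose travel times are the marginal costs of the minimum cost flow problem. We show that equilibrium prices on these parallel links can always be converted into edge tolls that block the same deviations at no greater total price. An equilibrium therefore exists if the links can also be realized simultaneously as actual routes. We call such networks \emph{nested}. They include all series-parallel networks and, for suitable travel times, every acyclic graph. Theorem~\ref{thm:exist} in Sec.~\ref{sec:exist} shows that nothing more is possible. Every network that is not nested has a homogeneous population with no equilibrium. On every network of capacity at least two, any two distinct disutility functions admit a population with no equilibrium.

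In Sec.~\ref{sec:gap} we turn to markets that violate these conditions. The smallest subsidy that makes an outcome stable equals $\LP-\IP$, where $\IP$ is the optimal welfare and $\LP$ is the value of its linear relaxation. Table~\ref{tab} lists the suprema of $\LP/\IP$ obtained in Theorem~\ref{thm:gap}. Three entries are exact. The fourth is determined up to an additive constant for each car size. Sec.~\ref{sec:compute} treats computation and incentives. All proofs are in the appendices.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
& Nested networks & All networks of capacity $C$\\\hline
Homogeneous disutility & $1$ & $\rho(C)=j+(C+1-2^j)/\lceil C/2\rceil$\\\hline
Heterogeneous disutility & $\eu/(\eu-1)$ & $\log_2C+O(1+\log A)$\\\hline
\end{tabular}
\caption{Worst-case ratio $\LP/\IP$. Here $j=\lfloor\log_2(C+1)\rfloor$ and $A$ is the car size.}
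\label{tab}
\end{table}

\subsection*{Related literature}

\noindent\textbf{Capacity sharing and tolls.} The closest works are \cite{AJW,AJPW}. We take from them the model, the reduction to a linear program, and the plan of fixing the routes before forming the groups. Outside the series-parallel homogeneous case, \cite{AJPW} restores existence by pricing routes or by separating the riders into several markets. It also treats a multi-period model, which we do not consider. We keep a single toll per edge throughout. For infinitesimal users with different values of time, optimal tolls exist on every network \cite{CDR,FJM}. Harks \cite{Harks} develops a general duality theory of resource pricing.

\noindent\textbf{Network flows.} Bein, Brucker and Tamir \cite{BBT} showed that an acyclic two-terminal graph is series-parallel exactly when the greedy algorithm solves the minimum cost flow problem for all costs and capacities. Nestedness asks for this greedy property at the given costs and capacities only. A similar conflict between flows of different values arises in incremental flow problems \cite{HS}.

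\noindent\textbf{Markets with indivisible goods.} The link between equilibrium and integrality is due to Bikhchandani and Mamer \cite{BM}. Our necessity result for disutilities is in the spirit of the maximal domain theorem of Gul and Stacchetti \cite{GS}. We use the assignment game \cite{SS,Demange,Leonard}, and the independent rounding argument of \cite{DS,Feige}. Our measure of subsidy is the analogue of uplift in electricity markets \cite{GHP} and of the cost of stability in cooperative games \cite{Bach}.

\section{The Market Model}

\subsection{Network, Riders, and Trips}

We use the model of \cite{AJW}. A \emph{network} is a directed graph with one origin and one destination. Each edge $e\in E$ has an integer capacity $q_e\ge1$ and a travel time $t_e>0$. A route $r\in R$ is a directed path from the origin to the destination, and $t_r=\sum_{e\in r}t_e$. The \emph{capacity} $C\ge1$ of the network is the value of a maximum flow. A list of routes, with repetitions allowed, is \emph{compatible} if it uses each edge $e$ at most $q_e$ times.

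Cars have $A\ge1$ seats. A \emph{disutility function} is a map $\gamma:\{1,\dots,A\}\to\mathbb R_{\ge0}$ with $\gamma(1)=0$ whose increments $\Delta\gamma(d)=\gamma(d)-\gamma(d-1)$ are non-decreasing. We put $\gamma(0)=0$. A \emph{population} is a finite set $M$ of riders. Rider $m$ has a value of arrival $\alpha^m\ge0$, a value of time $\beta^m\ge0$ and a disutility function $\gamma^m$. The population is \emph{homogeneous} if all $\gamma^m$ coincide; the $\alpha^m$ and $\beta^m$ may still differ.

A \emph{group} is a nonempty set $b\subseteq M$ with $|b|\le A$, and a \emph{trip} is a pair $(b,r)$. The trip is worth $\alpha^m-(\beta^m+\gamma^m(|b|))t_r$ to rider $m\in b$. It costs $\delta|b|t_r$ to operate, where $\delta\ge0$. Its social value is thus $V(t_r,b)$, where
\begin{equation}\label{eq:V}
V(t,b)=\sum_{m\in b}\alpha^m-g(b)\,t,\qquad g(b)=\sum_{m\in b}\bigl(\beta^m+\gamma^m(|b|)+\delta\bigr)\ge0 .
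\end{equation}

\subsection{Market Equilibrium}

An \emph{assignment} $x$ is a set of trips with disjoint groups and compatible routes. Its welfare $S(x)$ is the sum of their social values. An \emph{outcome} $(x,p,\tau)$ consists of an assignment, payments $p^m\in\mathbb R$ and edge tolls $\tau_e\ge0$. The utility $u^m$ is the worth of rider $m$'s trip (zero if there is none) minus $p^m$. We write $u(b)=\sum_{m\in b}u^m$ and $\tau_r=\sum_{e\in r}\tau_e$, and let $x_e$ be the number of trips that use $e$.

\begin{definition}[\cite{OS,AJW}]
An outcome is a \emph{market equilibrium} if it is
\begin{itemize}
\item[(i)] individually rational: $u^m\ge0$ for all $m$;
\item[(ii)] stable: $u(b)\ge V(t_r,b)-\tau_r$ for all trips $(b,r)$;
\item[(iii)] budget balanced: $\sum_{m\in b}p^m=\tau_r+\delta|b|t_r$ for all $(b,r)\in x$, and unassigned riders pay nothing;
\item[(iv)] market clearing: $\tau_e=0$ whenever $x_e<q_e$.
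\end{itemize}
\end{definition}

If an outcome satisfies (i) and (ii), we measure its violation of (iii) and (iv) by its \emph{subsidy}
\begin{equation}\label{eq:subsidy}
\Bigl[\sum_{(b,r)\in x}\bigl(\tau_r+\delta|b|t_r\bigr)-\sum_{m\in M}p^m\Bigr]+\sum_{e\in E}\tau_e(q_e-x_e).
\end{equation}
This is the shortfall in the riders' payments plus the price of the capacity left unsold.

\section{Primal and Dual Formulations}\label{sec:lp}

Let $\IP$ be the largest welfare of an assignment. Let $\LP$ be the value of the relaxation
\begin{equation}\label{eq:P}
\max_{x\ge0}\ \sum_{b,r}V(t_r,b)\,x_r(b)\quad\text{s.t.}\quad\sum_{r}\sum_{b\ni m}x_r(b)\le1\ \ \forall m,\qquad\sum_{r\ni e}\sum_bx_r(b)\le q_e\ \ \forall e,
\end{equation}
whose dual is
\begin{equation}\label{eq:D}
\min_{u,\tau\ge0}\ \sum_mu^m+\sum_eq_e\tau_e\quad\text{s.t.}\quad u(b)+\tau_r\ge V(t_r,b)\ \ \forall(b,r).
\end{equation}
The following is a quantitative form of \cite[Theorem 1]{AJW}.

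\begin{proposition}\label{prop:dual}
The least subsidy of an individually rational and stable outcome is $\LP-\IP$. An equilibrium exists if and only if $\LP=\IP$. In that case, the equilibria are the outcomes in which $x$ is an optimal assignment and $(u,\tau)$ is optimal in \eqref{eq:D}.
\end{proposition}

To prove non-existence, we compare two different optimal assignments.

\begin{lemma}\label{lem:swap}
Suppose that an equilibrium exists. Let $(b,r)$ and $(b',r')$ be trips in two optimal assignments. Then exchanging a rider of $b\setminus b'$ with a rider of $b'\setminus b$ cannot increase $V(t_r,b)+V(t_{r'},b')$.
\end{lemma}

\section{Existence of Market Equilibrium}\label{sec:exist}

We begin with an example in which existence fails even though nobody shares a car.

\begin{example}\label{ex}
{\normalfont Consider the Wheatstone network with unit capacities, outer routes $e_1e_2$ and $e_3e_4$, and middle route $e_1e_5e_4$. Let $t_{e_1}=t_{e_4}=t_{e_5}=1$, $t_{e_2}=t_{e_3}=4$, $A=1$ and $\delta=0$. There are two riders, with $(\alpha^1,\beta^1)=(1,0)$ and $(\alpha^2,\beta^2)=(4,1)$. Serving both requires the two outer routes and yields welfare $0$, so $\IP=1$. Sending half of rider 1 along each outer route and half of rider 2 along the middle route gives $\LP\ge3/2$.}
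\end{example}

The difficulty is that the best route for one car is not part of the best routing of two cars. For $0\le k\le C$, let $T(k)$ be the least total travel time of a flow of value $k$. The function $T$ is convex and is affine between consecutive integers. For integer $k$, the minimum is attained by $k$ compatible routes \cite{AMO}. Define the \emph{marginal times}
\[
\lambda_k=T(k)-T(k-1),\qquad0<\lambda_1\le\dots\le\lambda_C .
\]

\begin{definition}[Nested network]\label{def:nested}
A network is \emph{nested} if it has compatible routes $r_1,\dots,r_C$ with $t_{r_k}=\lambda_k$ for every $k$.
\end{definition}

\begin{theorem}\label{thm:exist}
Fix a network of capacity $C\ge2$, a car size $A\ge1$, a cost $\delta\ge0$ and a nonempty set $\Gamma$ of disutility functions. A market equilibrium exists for every population with disutility functions in $\Gamma$ if and only if the network is nested and $|\Gamma|=1$. If $C=1$, an equilibrium always exists.
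\end{theorem}

Series-parallel networks are nested, by induction on their construction. A single edge is nested. In a parallel composition, the two lists of marginal times are merged, and we take both lists of routes. In a series composition, the marginal times are added term by term up to the smaller capacity, and we concatenate the $k$-th routes. Hence Theorem~\ref{thm:exist} contains \cite[Theorem 2]{AJW}.

The inclusion is strict. A Wheatstone network with unit capacities is nested unless its middle route is strictly shorter than both outer routes. Any network in which all routes take the same time is nested. An example is a grid of northbound and eastbound streets with equal blocks and arbitrary capacities.

The proof has three parts. The first two give sufficiency and the third gives necessity.

\Part{1} Associate with the network its \emph{parallel model}, which consists of $C$ parallel links of unit capacity with travel times $\lambda_1,\dots,\lambda_C$. Let $\IPp$ and $\LPp$ be the values of the same population in the parallel model.

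\begin{lemma}\label{lem:compare}
For every network and every population:
\begin{itemize}
\item[(a)] $\IP\le\IPp$.
\item[(b)] If $(u,\sigma)$ is dual feasible in the parallel model, then there are tolls $\tau$ such that $(u,\tau)$ is feasible in \eqref{eq:D} and $\sum_eq_e\tau_e\le\sum_k\sigma_k$. Hence $\LP\le\LPp$.
\item[(c)] If the network is nested, then $\IP=\IPp$ and $\LP=\LPp$.
\end{itemize}
\end{lemma}

Statement (b) is the main step. Given $u$, stability requires each route to carry a toll of at least $\varphi(t_r)$, where
\begin{equation}\label{eq:phi}
\varphi(t)=\max\Bigl\{0,\ \max_b\bigl(V(t,b)-u(b)\bigr)\Bigr\}.
\end{equation}
This function is convex and non-increasing. We bound it by a non-negative combination of a constant and functions $(s-t)^+=\max\{s-t,0\}$. Each of these is priced exactly by the dual of a single flow problem, and we add up the resulting tolls.

\Part{2} In the parallel model, a common disutility can be charged to the seats of a car instead of its riders. This turns the problem into a bipartite matching problem.

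\begin{lemma}\label{lem:match}
If the population is homogeneous, then $\LPp=\IPp$.
\end{lemma}

On a nested network, Lemmas \ref{lem:compare} and \ref{lem:match} give $\LP=\IP$, so an equilibrium exists. If $C=1$, the network is nested, and $\LPp=\IPp$ for every population because the total weight of all trips is at most one.\footnote{The static model of \cite{AJPW} also has a common disutility $\gamma_0(|b|)$ that does not scale with travel time. Sufficiency holds in that model too. Lemma~\ref{lem:compare} uses only that $V$ is affine and non-increasing in $t$. In the proof of Lemma~\ref{lem:match}, one subtracts $i\gamma_0(i)-(i-1)\gamma_0(i-1)$ from the weight of seat $i$.}

\Part{3} For necessity, we choose one rider's value of arrival so that serving and excluding that rider are both optimal, and then apply Lemma~\ref{lem:swap}. We first treat solo trips and then pass to arbitrary car sizes.

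\begin{lemma}\label{lem:nonnested}
If the network is not nested, then for $A=1$ and $\delta=0$ some population has $\LP>\IP$.
\end{lemma}

\begin{lemma}\label{lem:copy}
Let a population have values $\IP_1$ and $\LP_1$ when $A=1$ and $\delta=0$. Fix any $A$, $\delta$ and $\gamma$, and replace each rider $m$ by $A$ riders with parameters $(\kappa\alpha^m,\kappa\beta^m,\gamma)$. As $\kappa\to\infty$, we have $\IP/(\kappa A)\to\IP_1$ and $\liminf\LP/(\kappa A)\ge\LP_1$.
\end{lemma}

\begin{lemma}\label{lem:two}
If the network is nested, $C\ge2$ and $\gamma\ne\gamma'$, then some population with disutility functions in $\{\gamma,\gamma'\}$ has no equilibrium.
\end{lemma}

Lemmas \ref{lem:nonnested} and \ref{lem:copy} show that the network must be nested, whatever $\Gamma$ is. Lemma~\ref{lem:two} then shows that $|\Gamma|=1$. This proves Theorem~\ref{thm:exist}.

\section{Distance from Market Equilibrium}\label{sec:gap}

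By Proposition~\ref{prop:dual}, the least subsidy is $\LP/\IP-1$ times the optimal welfare. We disregard markets with $\IP=0$, in which $\LP=0$ as well. Define
\begin{equation}\label{eq:rho}
\rho(C)=j+\frac{C+1-2^j}{\lceil C/2\rceil},\qquad j=\lfloor\log_2(C+1)\rfloor .
\end{equation}
Then $j\le\rho(C)\le j+1$, and the first values are $1,\,2,\,2,\,\frac52,\,\frac83,\,3,\,3$.

\begin{theorem}\label{thm:gap}
\begin{itemize}
\item[(a)] Over all nested networks, car sizes and populations, the supremum of $\LP/\IP$ is $\eu/(\eu-1)$. The supremum over parallel networks is the same.
\item[(b)] Fix $C$, $A$, $\delta$ and $\gamma$. Over all networks of capacity $C$ and all homogeneous populations with disutility $\gamma$, the supremum of $\LP/\IP$ is $\rho(C)$.
\item[(c)] For every network of capacity $C$ and every population,
\[
\LP\le\min\Bigl\{\frac{\eu}{\eu-1}\,\rho(C),\ \lfloor\log_2C\rfloor+\lceil\log_2A\rceil+3\Bigr\}\cdot\IP .
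\]
\end{itemize}
\end{theorem}

Thus heterogeneity alone never requires a subsidy above $1/(\eu-1)\approx58.2\%$ of the welfare. The network alone can require an arbitrarily large multiple of it. The proof again has three parts.

\Part{1} Removing a rider from a car never harms the others. Independent rounding therefore applies, as in \cite{DS,Feige}.

\begin{lemma}\label{lem:round}
On parallel links of unit capacity, $\LP\le\frac{\eu}{\eu-1}\IP$.
\end{lemma}

\begin{lemma}\label{lem:roundtight}
For every $\varepsilon>0$, there is a market on a parallel network with $\LP\ge(\frac{\eu}{\eu-1}-\varepsilon)\IP>0$.
\end{lemma}

The second lemma does not follow from known coverage examples, since a rider here cares only about the duration and the size of a trip. We build a coverage problem out of these two coordinates by using many scales of each. With Lemma~\ref{lem:compare}(c), the two lemmas prove (a).

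\Part{2} A minimum-time flow of value $k$ has average travel time at most $\lambda_k$. It can therefore serve any $k$ groups that use links $k,\dots,C$ of the parallel model without loss of value. Covering the links efficiently by such sets gives the next bound.

\begin{lemma}\label{lem:upper}
For every network and every population, $\IPp\le\rho(C)\,\IP$.
\end{lemma}

\begin{lemma}\label{lem:lower}
For every $C$ and $\varepsilon>0$, there is a market with $A=1$ and $\delta=0$ on an acyclic network of capacity $C$ such that $\LP\ge(\rho(C)-\varepsilon)\IP>0$.
\end{lemma}

In the construction, all $C$ riders can be served fractionally, but any route that is fast enough for rider $m$ leaves room for only $m-1$ other cars. For a homogeneous population, Lemmas \ref{lem:compare}, \ref{lem:match} and \ref{lem:upper} give $\LP\le\LPp=\IPp\le\rho(C)\IP$. With Lemmas \ref{lem:copy} and \ref{lem:lower}, this proves (b).

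\Part{3} Lemmas \ref{lem:compare}, \ref{lem:round} and \ref{lem:upper} give the first bound in (c). The second holds because heterogeneity costs little once there are many more cars than seats per car.

\begin{lemma}\label{lem:additive}
For every network and every population, $\LPp\le(\lfloor\log_2C\rfloor+\lceil\log_2A\rceil+3)\,\IP$.
\end{lemma}

\section{Strategyproofness and Computation}\label{sec:compute}

Theorem 3 of \cite{AJW} supports the Vickrey--Clarke--Groves (VCG) payments by edge tolls on series-parallel networks. Because Lemma~\ref{lem:compare}(b) leaves the utilities unchanged, the result extends to all nested networks. Let $\IP_{-m}$ be the optimal welfare without rider $m$.

\begin{theorem}\label{thm:vcg}
On a nested network with a homogeneous population, there is an equilibrium with utilities $u^{m\dagger}=\IP-\IP_{-m}$. Among all equilibria, it maximizes every rider's utility and minimizes the total toll $\sum_eq_e\tau_e$. If this equilibrium is computed from reports of $(\alpha^m,\beta^m)$, then truthful reporting is a dominant strategy.
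\end{theorem}

\noindent\textbf{Computing the equilibrium.} Suppose that the routes of Definition~\ref{def:nested} are known. Only the first $|M|$ of them are needed. The assignment and $u^\dagger$ are obtained from $|M|+1$ bipartite matching problems. If $C>|M|$, then link $|M|+1$ of the parallel model is empty, so $\varphi(\lambda_k)=0$ for $k>|M|$. The tolls in the proof of Lemma~\ref{lem:compare} thus require one minimum cut and the duals of at most $|M|+1$ minimum cost flow problems. The set $R$ is never enumerated.

\medskip\noindent\textbf{Checking the condition.} In a nested network, $r_k$ is a shortest route with spare capacity after $r_1,\dots,r_{k-1}$ have been used. If distinct routes have distinct times, the list must therefore be the output of the greedy algorithm of \cite{AJW}, whose cost function has at most $|E|$ affine pieces. The network is then nested exactly when the greedy flow has value $C$ and its cost agrees with the convex function $T$ at the endpoints and the midpoint of every piece. This test takes polynomial time. With ties, the problem is hard, and so is the existence question for an individual market.

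\begin{proposition}\label{prop:hard}
It is NP-hard to decide whether an acyclic network is nested. It is also NP-hard to decide whether a given market has an equilibrium, even when $A=1$.
\end{proposition}

\section{Concluding Remarks}

We have characterized the networks and disutility domains that guarantee an equilibrium with one toll per edge, and found the exact worst-case subsidy when either requirement is dropped. By Proposition~\ref{prop:hard}, no polynomial-time test decides existence market by market unless $\mathrm P=\mathrm{NP}$.

One constant is left undetermined. When both requirements are dropped and the car size is unbounded, we know only that the worst ratio lies between $\rho(C)$ and $\frac{\eu}{\eu-1}\rho(C)$. It would also be useful to find the analogue of nestedness for several origin-destination pairs and for the multi-period model of \cite{AJPW}.

\newpage
\appendix

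\section{Proofs of Section \ref{sec:lp}}

\pf{Proposition \ref{prop:dual}}
Given $x$, payments and utilities determine each other. Conditions (i) and (ii) say that $(u,\tau)$ is feasible in \eqref{eq:D}. In terms of utilities, the subsidy \eqref{eq:subsidy} equals
\[
\sum_{(b,r)\in x}\bigl(u(b)+\tau_r-V(t_r,b)\bigr)+\sum_{m\text{ unassigned}}u^m+\sum_e\tau_e(q_e-x_e)=\sum_mu^m+\sum_eq_e\tau_e-S(x).
\]
Every term on the left is non-negative, and all of them vanish exactly when (iii) and (iv) hold. The right side is minimized by optimizing $x$ and $(u,\tau)$ separately. By strong duality, its minimum is $\LP-\IP$. \QEDA

\pf{Lemma \ref{lem:swap}}
Fix an optimal solution $(u,\tau)$ of \eqref{eq:D}. By Proposition~\ref{prop:dual}, it forms an equilibrium with each of the two assignments. Hence $V(t_r,b)+V(t_{r'},b')=u(b)+u(b')+\tau_r+\tau_{r'}$. The exchange leaves the right side unchanged. By dual feasibility, the right side bounds the sum of the two new values. \QEDA

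\section{Proofs of Section \ref{sec:exist}}

Let $r_1,\dots,r_n$ be compatible, and let $g_1\ge\dots\ge g_n\ge g_{n+1}=0$. The first $k$ routes form a flow of value $k$, so summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{k=1}^ng_kt_{r_k}=\sum_{k=1}^n(g_k-g_{k+1})(t_{r_1}+\dots+t_{r_k})\ge\sum_{k=1}^n(g_k-g_{k+1})T(k)=\sum_{k=1}^ng_k\lambda_k .
\end{equation}

\pf{Lemma \ref{lem:compare}}
(a) Order the trips of an assignment by decreasing $g(b)$, and move the $k$-th group to link $k$. By \eqref{eq:V} and \eqref{eq:abel}, the welfare does not decrease.

(b) Define $\varphi$ by \eqref{eq:phi}. Dual feasibility in the parallel model gives $\sigma_k\ge\varphi(\lambda_k)$. For $s\ge0$, consider maximizing $\sum_r(s-t_r)y_r$ over route flows $y\ge0$ that respect the capacities. The optimal value is $\max_k(sk-T(k))=\sum_k(s-\lambda_k)^+$. By duality, there are tolls $\tau^s\ge0$ with
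\[
\tau^s_r\ge(s-t_r)^+\quad\forall r,\qquad\sum_eq_e\tau^s_e=\sum_k(s-\lambda_k)^+ .
\]
Let $\tau^\infty$ be the indicator vector of a minimum cut. Then $\tau^\infty_r\ge1$ for all $r$, and $\sum_eq_e\tau_e^\infty=C$.

Let $\psi$ be the function on $[\lambda_1,\infty)$ that agrees with $\varphi$ at each $\lambda_k$, is affine between consecutive distinct $\lambda_k$, and is constant after $\lambda_C$. Since $\varphi$ is convex and non-increasing, so is $\psi$, and $\psi\ge\varphi$. Hence
\[
\psi(t)=\varphi(\lambda_C)+\sum_k\mu_k(\lambda_k-t)^+\quad\text{for some }\mu_k\ge0 .
\]
Put $\tau=\varphi(\lambda_C)\tau^\infty+\sum_k\mu_k\tau^{\lambda_k}$. Every route has $t_r\ge\lambda_1$, so $\tau_r\ge\psi(t_r)\ge\varphi(t_r)$. Thus $(u,\tau)$ is feasible. Moreover,
\[
\sum_eq_e\tau_e=C\varphi(\lambda_C)+\sum_k\mu_k\sum_l(\lambda_k-\lambda_l)^+=\sum_l\psi(\lambda_l)=\sum_l\varphi(\lambda_l)\le\sum_l\sigma_l .
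\]

(c) Replacing link $k$ by route $r_k$ maps integer and fractional solutions of the parallel model to solutions on the network with the same value. This gives the reverse inequalities. \QEDA

\pf{Lemma \ref{lem:match}}
Let $\theta(i)=i\gamma(i)$. Its increments $\Delta\theta(i)=\gamma(i-1)+i\Delta\gamma(i)$ are non-decreasing. Give link $k$ the seats $(k,1),\dots,(k,A)$, and give the pair of rider $m$ and seat $(k,i)$ the weight
\[
a(m,k,i)=\alpha^m-\bigl(\beta^m+\delta+\Delta\theta(i)\bigr)\lambda_k .
\]
Placing a group $b$ in the first $|b|$ seats of link $k$ has total weight $V(\lambda_k,b)$, and no other placement on that link has larger weight. The maximum weight of a matching is therefore $\IPp$.

By duality for bipartite matching, there are $u^m,\sigma_{k,i}\ge0$ with total $\IPp$ such that $u^m+\sigma_{k,i}\ge a(m,k,i)$. Put $\sigma_k=\sum_i\sigma_{k,i}$. Summing over a placement of $b$ in the first $|b|$ seats gives $u(b)+\sigma_k\ge V(\lambda_k,b)$. So $(u,\sigma)$ is dual feasible with value $\IPp$. \QEDA

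\pf{Lemma \ref{lem:nonnested}}
Let $k$ be the largest integer for which there are $k$ compatible routes with times $\lambda_1,\dots,\lambda_k$. Then $1\le k<C$. Take riders $0,1,\dots,k$ with $\beta^i=1+(k-i)\varepsilon$, and let $\alpha^i=\alpha$ for $i\ge1$. Consider separately the assignments that exclude rider $0$ and those that serve rider $0$. The ranking within each class does not depend on $\alpha^0$.

There are finitely many assignments. We may therefore choose $\varepsilon>0$ small and then $\alpha$ large so that the best assignments of both classes serve all of $1,\dots,k$, and the best of the second class have total travel time $T(k+1)$.

By \eqref{eq:abel}, the assignment $X$ that gives rider $i$ the route of time $\lambda_i$, for $1\le i\le k$, is best in the first class. Let $Y$ be best in the second class, and let $s_i$ be the travel time of rider $i-1$ in $Y$, for $1\le i\le k+1$. Choose $\alpha^0$ so that $S(X)=S(Y)$. This value is non-negative, because deleting rider $0$ from $Y$ leaves an assignment of the first class. Both $X$ and $Y$ are now optimal.

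Suppose that an equilibrium exists. Apply Lemma~\ref{lem:swap} to rider $i$ in $X$ and rider $i-1$ in $Y$. It gives $(\beta^{i-1}-\beta^i)(\lambda_i-s_i)\ge0$, so $s_i\le\lambda_i$ for $1\le i\le k$. Since $s_1+\dots+s_k\ge T(k)$, all of these are equalities. Then $s_{k+1}=T(k+1)-T(k)=\lambda_{k+1}$, which contradicts the choice of $k$. \QEDA

\pf{Lemma \ref{lem:copy}}
Dividing all trip values by $\kappa$ gives the market with parameters $(\alpha^m,\beta^m,\gamma/\kappa)$ and cost $\delta/\kappa$. Both $\IP$ and $\LP$ are continuous in the trip values. It thus suffices to show that $\IP=A\cdot\IP_1$ and $\LP\ge A\cdot\LP_1$ when $\kappa=1$, $\gamma=0$ and $\delta=0$.

Keeping the copies of each rider together gives $\IP\ge A\cdot\IP_1$ and $\LP\ge A\cdot\LP_1$. Conversely, take an assignment $x$ of the copies. Match the original rider $m$ to each car of $x$ with weight $1/A$ times the number of copies of $m$ in that car. This is a fractional bipartite matching of value $S(x)/A$. Some integer matching is at least as valuable, and the routes of the cars are compatible. Hence $S(x)/A\le\IP_1$. \QEDA

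\pf{Lemma \ref{lem:two}}
Let $d\ge2$ be the largest index with $\Delta\gamma(d)\ne\Delta\gamma'(d)$, and name the functions so that $\Delta\gamma(d)<\Delta\gamma'(d)$. By Lemma~\ref{lem:compare}(c), optimal assignments of the parallel model give optimal assignments of the network, so we look for them there. Call the links of time $\lambda_C$ \emph{slow}, and let $h$ be their number. Take
\[
n=A(C-h)+hd-1
\]
identical \emph{regulars} with parameters $(\alpha,\beta,\gamma)$, and one \emph{guest} with parameters $(\alpha^0,0,\gamma')$. We have $n+1\le AC$. Since $C\ge2$, we also have $n\ge d$.

Consider separately the assignments without and with the guest. Choose $\beta$ large and then $\alpha$ large. The best assignments of each class then serve all regulars and minimize the regulars' total travel time. So they fill the $C-h$ faster links with regulars. The remaining $hd-1$ regulars, and the guest if present, are divided among the slow links so as to minimize the total disutility.

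Per unit of time, a car with $i$ regulars has disutility $\theta(i)=i\gamma(i)$. A car with the guest and $i-1$ regulars has disutility $\theta'(i)=(i-1)\gamma(i)+\gamma'(i)$. The increments
\[
\Delta\theta(i)=\gamma(i-1)+i\Delta\gamma(i),\qquad\Delta\theta'(i)=\gamma(i-1)+(i-1)\Delta\gamma(i)+\Delta\gamma'(i)
\]
are non-decreasing. Without the guest, convexity shows that an assignment $X$ with slow cars of sizes $d,\dots,d,d-1$ is best.

With the guest, put $\mu=\Delta\theta'(d)\ge\Delta\theta(d)$. For $i\le d$, both increments are at most $\mu$. For $i>d$, we have $\Delta\gamma(i)=\Delta\gamma'(i)\ge\Delta\gamma'(d)>\Delta\gamma(d)$, so both increments are at least $\mu$. Thus $\theta(i)-\mu i$ and $\theta'(i)-\mu i$ are both minimized at $i=d$. The sizes of the slow cars add up to $hd$, so an assignment $Y$ in which they all equal $d$ is best.

Set $\alpha^0=\lambda_C(\delta+\theta'(d)-\theta(d-1))\ge0$. Then $S(X)=S(Y)$, and both assignments are optimal. Let $b$ be the slow group of size $d-1$ in $X$, and let $b'$ be the guest's group in $Y$. The group $b'$ contains only $d-1<n$ regulars, so we can relabel the regulars in $Y$ so that some $m\in b$ is not in $b'$. Exchanging $m$ with the guest increases the sum of the two trip values by $\lambda_C(\Delta\gamma'(d)-\Delta\gamma(d))>0$. By Lemma~\ref{lem:swap}, there is no equilibrium. \QEDA

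\section{Proofs of Section \ref{sec:gap}}

The \emph{net value} of rider $m$ in a trip of size $d$ and time $t$ is $\alpha^m-(\beta^m+\gamma^m(d)+\delta)t$. It is non-increasing in $d$, and the value of a trip is the sum of the net values of its riders.

\pf{Lemma \ref{lem:round}}
Let $x$ be optimal in \eqref{eq:P}. Each link $k$ independently draws group $b$ with probability $x_k(b)$, and stays empty with the remaining probability. Each rider stays in one drawn trip where their net value is largest, provided that it is positive, and leaves all other trips. Departures do not lower anyone's net value.

Fix a rider $m$ and a threshold $z>0$. Let $p_k$ be the probability that link $k$ draws a trip that contains $m$ and gives $m$ a net value above $z$. Then $\sum_kp_k\le1$. The final net value of $m$ exceeds $z$ with probability at least
\[
1-\prod_k(1-p_k)\ge1-\exp\Bigl(-\sum_kp_k\Bigr)\ge(1-1/\eu)\sum_kp_k .
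\]
Integrating over $z$ and summing over $m$ shows that the expected welfare is at least $(1-1/\eu)\LP$. \QEDA

\pf{Lemma \ref{lem:roundtight}}
\emph{The market.} Let $k,n,D,H\ge2$ be integers with $n>k^2$, and let $\delta=0$. There are $n$ parallel links. Link $s$ has capacity $n^s$ and time $H^s$. Put
\[
\omega_s=n^{n-s},\qquad L=kn^n,\qquad L'=L+\omega_1,\qquad d_\ell=n^k(1+D+\dots+D^\ell),\qquad A=d_{L'} .
\]
A \emph{type} is a pair $(i,\pi)$ with $1\le i\le L$ and $\pi\in\{1,\dots,n\}^k$. There are $Ln^k$ types. Let $\omega(\pi,s)$ be the largest $\omega_{s'}$ over entries $s'\ge s$ of $\pi$, or $0$ if there is no such entry. It is non-increasing in $s$. Type $(i,\pi)$ consists of $D^i$ riders with
\[
\alpha=D^{-i},\qquad\beta=0,\qquad\gamma(d)=\alpha\sum_{s=1}^nH^{-s}\bigl(d-d_{i-1+\omega(\pi,s)}\bigr)^+ .
\]
This is a disutility function, and the values of arrival of each type add up to $1$. Consider such a rider in a car of size $d$ on link $s$. If $d>d_{i-1+\omega(\pi,s)}$, the net value is at most $0$. Otherwise the first $s$ terms of the sum vanish, and the net value is at least $\alpha(1-nA/H)$. We take $H>nA$.

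\emph{A fractional solution.} For each link $s$ and each $1\le\ell\le L'$, form the group of all riders of types $(i,\pi)$ such that $\pi$ has distinct entries, $s$ is one of them, and $i\le\ell\le i-1+\omega_s$. This group has at most $d_\ell$ members. If it is nonempty, give it weight $n^s/L'$ on link $s$. The capacities are respected. A rider whose $\pi$ has distinct entries receives total weight $\sum_{s\in\pi}\omega_sn^s/L'=L/L'\le1$. At least a fraction $1-k^2/n$ of the tuples have distinct entries. Hence
\begin{equation}\label{eq:lpl}
\LP\ge Ln^k\Bigl(1-\frac{k^2}n\Bigr)\Bigl(1+\frac1{kn}\Bigr)^{-1}\Bigl(1-\frac{nA}H\Bigr).
\end{equation}

\emph{Integer solutions.} Fix an assignment. The \emph{level} of a car is the least $\ell\ge0$ such that its size is at most $d_\ell$. In a car of level $\ell$, the riders with $i>\ell$ contribute at most $d_\ell D^{-\ell-1}\le n^k/(D-1)$. Over all cars, such riders contribute at most $Cn^k/(D-1)$.

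Let $U_s$ be the set of $i\in\{1,\dots,L\}$ for which some car on links $1,\dots,s$ has its level in $[i,\,i-1+\omega_s]$. Then
\[
|U_s|\le(n+\dots+n^s)\,\omega_s\le L\bar f,\qquad\text{where }\bar f=\frac n{k(n-1)}\le1 .
\]
Suppose that a rider of type $(i,\pi)$ has positive net value in a car of level $\ell\ge i$ on link $s$. Then $\ell\le i-1+\omega(\pi,s)$, so $i\in U_{s'}$ for some entry $s'\ge s$ of $\pi$. Let $f_i$ be the fraction of links $s$ with $i\in U_s$. For each $i$, the fraction of tuples that have such an entry is $1-(1-f_i)^k$. This expression is concave and increasing in $f_i$, and the average of the $f_i$ is at most $\bar f$. Therefore
\begin{equation}\label{eq:ipu}
\IP\le Ln^k\bigl(1-(1-\bar f)^k\bigr)+\frac{Cn^k}{D-1}.
\end{equation}
Let $H$, then $D$, then $n$, and finally $k$ tend to infinity. The ratio of the right sides of \eqref{eq:lpl} and \eqref{eq:ipu} tends to $1/(1-1/\eu)$. \QEDA

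\medskip
The next proofs use the following fact. If $n\le k\le C$ and $b_1,\dots,b_n$ are disjoint groups, then
\begin{equation}\label{eq:avg}
\sum_{i=1}^nV(\lambda_k,b_i)\le\IP .
\end{equation}
To see this, take a list of $k$ compatible routes with total time $T(k)$, and assign the groups to distinct members of the list uniformly at random. Each group has expected travel time $T(k)/k\le\lambda_k$, and $V$ is affine and non-increasing in time.

\medskip
In the next two proofs, $j=\lfloor\log_2(C+1)\rfloor$ and $K=\lceil C/2\rceil$. These satisfy $2^{j-1}\le K\le2^j$.

\pf{Lemma \ref{lem:upper}}
Take an optimal assignment of the parallel model. Let $w_k\ge0$ be the value of the trip on link $k$, or $0$ if the link is empty. By \eqref{eq:avg},
\begin{equation}\label{eq:window}
\sum_{i\in I}w_i\le\IP\quad\text{whenever }I\subseteq\{k,\dots,C\}\text{ and }|I|\le k .
\end{equation}
Put $L=2^{j-1}$. Applying \eqref{eq:window} to the blocks $\{2^i,\dots,2^{i+1}-1\}$ for $0\le i\le j-2$ gives
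\[
w_1+\dots+w_{L-1}\le(j-1)\IP .
\]
Let $W=w_K+\dots+w_C$. This sum has $n=C+1-K$ terms, and its $a$ largest terms add up to at least $aW/n$ for $0\le a\le n$. We have $K\le n$ and $0\le2L-K\le n$. Apply \eqref{eq:window} with $k=L$ to the indices $L,\dots,K-1$ together with those of the $2L-K$ largest terms. Apply it again with $k=K$ to the $K$ largest terms. This gives
\[
w_L+\dots+w_{K-1}+\frac{2L-K}nW\le\IP,\qquad\frac KnW\le\IP .
\]
Multiply the last inequality by $(C+1-2L)/K\ge0$ and add the previous two. The coefficient of $W$ becomes $1$, so $\IPp\le\rho(C)\IP$. \QEDA

\pf{Lemma \ref{lem:lower}}
The case $C=1$ is trivial, so let $C\ge2$.

\emph{Weights.} Define $f(y)=1/K$ for $y\ge K$ and $f(y)=2f(2y)$ for $0<y<K$. This function is positive and non-increasing, and $\int_y^{2y}f=1$ for $0<y\le K$. Put $w_k=\int_k^{k+1}f$ for $1\le k\le C$. Then $w_1\ge\dots\ge w_C>0$, and
\begin{equation}\label{eq:w}
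\sum_{k=1}^Cw_k=\int_1^{2^j}f+\int_{2^j}^{C+1}f=\rho(C),\qquad\sum_{k=m}^{\min\{2m-1,C\}}w_k\le1\quad(1\le m\le C).
\end{equation}
For $m\le K$, the inequality follows from $\int_m^{2m}f=1$. For $m>K$, the sum has at most $K$ terms, each equal to $1/K$.

\emph{Gadgets.} For $1\le m<C$, we build an acyclic network $G_m$ with \emph{fast} and \emph{slow} edges. It has nodes $y_0,\dots,y_m$, nodes $z_1,\dots,z_{m+1}$ and hubs $h_0,\dots,h_{2m}$. Its entrance is $y_0=h_0$ and its exit is $z_{m+1}=h_{2m}$. The edges are as follows.
\begin{itemize}
\item For $1\le a\le m$, there is a fast edge $(y_{a-1},y_a)$ of capacity $m-a+1$ and a fast edge $(z_a,z_{a+1})$ of capacity $a$.
\item For $1\le i\le2m$ and $a=\lceil i/2\rceil$, there is a path $P_i$ from $y_a$ to $z_a$ with new interior nodes. It consists of $4C+1$ fast edges of unit capacity. Its $2C$ even-numbered edges are called \emph{gates}.
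\item For each gate of $P_i$, there is a slow edge from $h_{i-1}$ to its tail and a slow edge from its head to $h_i$. Both have unit capacity.
\end{itemize}
The gadget has two properties.

(1) \emph{It carries a flow of value $m$ on fast edges simultaneously with another flow of value $C-m$.} For the first flow, send $1/2$ along the fast route through each $P_i$. The edges $(y_{a-1},y_a)$ and $(z_a,z_{a+1})$ then carry $m-a+1$ and $a$, respectively. For the second, send $C-m$ from each $h_{i-1}$ to $h_i$, spread evenly over the gates of $P_i$. Each gate carries $1/2+(C-m)/(2C)\le1$ in total.

(2) \emph{If a compatible list of routes through $G_m$ contains a route with only fast edges, then the list has at most $m$ routes.} Such a route contains all of some $P_i$, as well as $(y_{a-1},y_a)$ and $(z_a,z_{a+1})$ for $a=\lceil i/2\rceil$. Let $Q$ consist of $y_0,\dots,y_{a-1}$, of $z_1,\dots,z_a$, of $h_0,\dots,h_{i-1}$, of the interior nodes of $P_1,\dots,P_{i-1}$, and of the tails of the gates of $P_i$. The set $Q$ contains the entrance but not the exit. The only edges leaving $Q$ are the gates of $P_i$, the edge $(y_{a-1},y_a)$ and the edge $(z_a,z_{a+1})$. The fast route saturates these gates and leaves capacities $m-a$ and $a-1$ on the other two edges. So there are at most $m-1$ other routes.

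\emph{The market.} Connect $G_1,\dots,G_{C-1}$ and one fast edge of capacity $C$ in series. By (1), this network has capacity exactly $C$. Let $H>|E|$. Fast edges have time $1$, and the slow edges of $G_m$ have time $H^{m+1}$. There are $C$ riders, with $\alpha^k=w_k$ and $\beta^k=w_kH^{-k-1}$.

If a route uses a slow edge of some $G_m$ with $m\ge k$, then rider $k$ has negative value on it. Any other route takes time at most $|E|H^k$ and gives rider $k$ a value of at least $w_k(1-|E|/H)$. In each $G_m$, divide the first flow of (1) equally among riders $1,\dots,m$, and the second among the other riders. Concatenating these unit flows gives a solution of \eqref{eq:P}. Hence $\LP\ge\rho(C)(1-|E|/H)$.

An optimal assignment contains no trip of negative value. Let $m$ be the smallest index that it serves. If $m<C$, then rider $m$ uses only fast edges in $G_m$, so by (2) at most $m$ riders are served. This also holds trivially if $m=C$. By \eqref{eq:w} and the monotonicity of the weights, $\IP\le1$. Now let $H\to\infty$. \QEDA

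\pf{Lemma \ref{lem:additive}}
Take an optimal fractional solution of the parallel model. For $k=2^i\le C$, let $F_k$ be its value on links $k,\dots,\min\{2k-1,C\}$. Spread this part of the solution evenly over $k$ unit links of time $\lambda_k$. Its value does not decrease. By Lemma~\ref{lem:round} and \eqref{eq:avg}, $F_k\le2\,\IP$.

We also claim that $F_k\le(1+(A-1)/k)\IP$. Let $y_d$ be the total weight of the groups of size $d$ in this part, so that $\sum_dy_d\le k$. Open $\lceil y_d\rceil$ cars with $d$ seats for each $d$. This opens at most $k+A-1$ cars. Credit a rider in such a car with the net value at size $d$ and time $\lambda_k$. The fractional solution induces a fractional matching of riders to seats with value at least $F_k$. So there is an integer matching with value at least $F_k$ and no negative credits. Empty seats only raise the true net values. Keeping the $k$ most valuable cars retains at least a fraction $k/(k+A-1)$ of the value, and \eqref{eq:avg} proves the claim.

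Summing over the blocks gives
\[
\LPp\le\sum_{i=0}^{\lfloor\log_2C\rfloor}\Bigl(1+\min\Bigl\{1,\frac{A-1}{2^i}\Bigr\}\Bigr)\IP\le\bigl(\lfloor\log_2C\rfloor+1+\lceil\log_2A\rceil+2\bigr)\IP .
\]
\QEDA

\section{Proofs of Section \ref{sec:compute}}

\pf{Theorem \ref{thm:vcg}}
We use the following theorem \cite{Demange,Leonard}. In a maximum weight bipartite matching problem, assign to each vertex on one side the decrease in the optimal value caused by deleting it. Then these numbers extend to an optimal dual solution.

Apply this to the riders in the proof of Lemma~\ref{lem:match}. By Lemma~\ref{lem:compare}(c), the numbers are $u^{m\dagger}$. We obtain an optimal dual solution $(u^\dagger,\sigma)$ of the parallel model. Lemma~\ref{lem:compare}(b) converts it into an optimal solution $(u^\dagger,\tau^\dagger)$ of \eqref{eq:D}, and Proposition~\ref{prop:dual} gives the equilibrium.

In any equilibrium, deleting the coordinate $u^m$ leaves a dual feasible solution for the market without $m$. Thus $\IP-u^m\ge\IP_{-m}$, that is, $u^m\le u^{m\dagger}$. Since $\sum_mu^m+\sum_eq_e\tau_e=\IP$ in every equilibrium, $\tau^\dagger$ has the least total toll.

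Finally, whatever rider $m$ reports, their true utility is $S(x)-\IP_{-m}$. Here $x$ is the selected assignment, and $S$ is evaluated at the true parameters of $m$ and the reports of the others. The second term does not depend on $m$'s report, and a truthful report maximizes the first. \QEDA

\pf{Proposition \ref{prop:hard}}
The following problem is NP-complete \cite{EIS,Vygen}: given an acyclic digraph and pairs of nodes $(s_i,z_i)$, $1\le i\le k$, decide whether there are edge-disjoint paths from $s_i$ to $z_i$. We first test by linear programming whether unit flows from $s_i$ to $z_i$ exist simultaneously under unit capacities. If they do not, we output Example~\ref{ex}, which is a negative instance of both of our problems.

Otherwise, number the nodes $1,\dots,n$ in topological order, and give each edge $(v,w)$ time $w-v$. For each $i$, add an entry edge from a new origin to $s_i$ with time $s_i+i$, and an exit edge from $z_i$ to a new destination with time $n+1-z_i+i$. All capacities are $1$, so $C=k$. A route that uses entry $i$ and exit $i'$ takes time $n+1+i+i'$. Hence $T(l)\ge\sum_{i\le l}(n+1+2i)$, and the first $l$ unit flows attain this bound. So $\lambda_l=n+1+2l$. By induction on $l$, the route $r_l$ in Definition~\ref{def:nested} must use entry $l$ and exit $l$. The network is therefore nested if and only if the disjoint paths exist.

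Now take $A=1$, $\delta=0$ and riders $1,\dots,k$ with $\beta^m=k+1-m$ and $\alpha^m=Z+1$, where $Z=\sum_m\beta^m\lambda_m$. Serving fewer than $k$ riders yields less than $k(Z+1)-Z$. By \eqref{eq:abel}, it follows that $\IPp=k(Z+1)-Z$. The unit flows attain this value in \eqref{eq:P}, so $\LP=\IPp$ by Lemmas \ref{lem:compare} and \ref{lem:match}. An assignment attains it exactly when all riders are served and equality holds in \eqref{eq:abel} with $g_m=\beta^m$. These weights are positive and strictly decreasing, so equality holds exactly when each rider $m$ has a route of time $\lambda_m$. Thus an equilibrium exists if and only if the network is nested. \QEDA

\end{document}
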